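\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Longitudinal spin transport in diluted magnetic semiconductor
superlattices: an exact series law at arbitrary level broadening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The longitudinal magnetoconductivity (MC) of a diluted magnetic semiconductor
superlattice is derived with level broadening, magnetization fluctuations and
inelastic spin flips included. Within the self-consistent Born approximation,
with all minibands and all ladder vertex corrections, the transport problem
reduces exactly to the minimization of a local functional. For one
spin-resolved Landau level the resistivity is the spatial average of
$1/e^2Nv^2\tau$, where $N$, $v$ and $\tau$ are the local density of states,
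velocity and lifetime. This holds for any potential profile and any
broadening. For several levels the same expression gives a lower bound on the
MC with an explicit error bound. For a constant lifetime and zero band offset
the MC is shown to be negative at every field. The depth of the MC dip at a
narrow minigap is found in closed form.
\end{abstract}

\maketitle

\section{INTRODUCTION}

In a diluted magnetic semiconductor (DMS) a moderate magnetic field aligns the
Mn spins, and the $s$-$d$ exchange interaction shifts the two conduction band
edges by several meV~\cite{Furdyna}. A superlattice of magnetic and
nonmagnetic layers therefore presents a different periodic potential to each
spin, and both potentials can be tuned by the field.

The Shubnikov--de Haas oscillations along the axis of a nonmagnetic
superlattice were calculated semiclassically by Polyanovskii~\cite{Poly} and
by Datars and Sipe~\cite{Datars}. Chang, Xia and Peeters~\cite{CXP} added the
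giant Zeeman splitting. They found numerically a negative magnetoconductivity
(MC) at low fields, deep dips at high fields and a strongly polarized current.
They used a constant relaxation time and left out level broadening, spin flips
and magnetization fluctuations. Broadening is a serious omission. The first
minigap of their structure is about $1.9$~meV at zero field, which is less
than $\hbar/\tau$ unless the mobility exceeds about $4\times10^3$~cm$^2$/Vs.
Moreover, all spin-up minigaps close at the field where the exchange shift
cancels the band offset.

Broadening has been treated analytically for a single tight-binding
miniband~\cite{Yang,Laikhtman,Grigoriev}, and recent exact Boltzmann
results~\cite{DasSarma} use the same band model. It cannot describe a closing
minigap. For a general profile the vertex corrections do not vanish, even for
point scatterers. They obey an integral equation equivalent to that of
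B\"uttiker's voltage probes~\cite{Buttiker,DP,Hershfield}. Analytical
solutions are known for a few probes, for uniform wires~\cite{DP,Roy}, and for
multilayers with very thin or very thick layers~\cite{Camblong}. General
structures are treated numerically~\cite{Zhang,Zhuravlev,Cattena}. The closest
work to ours is that of Zhuravlev \textit{et al.}~\cite{Zhuravlev}, who define
a local resistivity from the numerical solution of this equation. The local
theory of Valet and Fert~\cite{VF} includes spin flips but is semiclassical.

Here we show that the quantum problem itself has an exact local form,
Eq.~(\ref{min}). It holds for any profile, broadening and temperature, for any
number of Landau levels, and with spin flips. For one level it gives the
closed formula (\ref{series}), and for several levels the two-sided bound
(\ref{bound}). To our knowledge these results are new, for nonmagnetic
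multilayers as well. The conductivity formula of Ref.~\cite{CXP} is a special
case of their weak-scattering limit.

Section II sets up the model and derives the minimum principle. Section III
gives the explicit solutions and applies them to the low-field MC, the dips
and the spin polarization. Section IV contains the conclusions and the limits
of the treatment.

\section{THEORETICAL MODEL}

The magnetic field and the current are along the growth axis $z$. We start
from
\begin{equation}
H=\frac{({\bf p}+e{\bf A})^2}{2m}+V(z)+V_{\rm dis}({\bf r})
-\alpha\sum_i{\bf s}\cdot{\bf S}_i\,\delta({\bf r}-{\bf R}_i)
+\Delta\sum_iS_i^z .
\end{equation}
Here $V$ is any bounded potential of period $L$, and $V_{\rm dis}$ is
short-range static disorder of strength $w_0(z)\ge{\rm const}>0$. The Mn
density $n_M(z)$ is constant in each layer. The Mn spins are independent, have
Zeeman splitting $\Delta$, and are kept in equilibrium by the lattice. We
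write $\av{\cdot}_T$ for their thermal average, $\av{\cdot}$ for the average
over one period, and a prime for $d/dz$.

The molecular field acting on spin $s=\pm\frac12$ is
$-s\alpha n_M\av{S^z}_T$. The fluctuations about it enter through
\begin{equation}
b=\frac{\alpha^2n_M}{4},\qquad
w_s=w_0+b\av{(\delta S^z)^2}_T,\qquad
C_\up=\av{S^-S^+}_T,\qquad
C_\dn=\av{S^+S^-}_T=e^{-\Delta/k_BT}C_\up .
\end{equation}
We keep the index on $w_s$ so that spin-dependent alloy disorder can be
included in $w_0$. A flip from $\up$ to $\dn$ transfers the energy $\Delta$ to
an ion. Scattering therefore couples only the two energies $E_s=E+s\Delta$,
and each $E$ can be treated separately. Let $f_s$ be the Fermi function at
$E_s$, and let $D_s=f_s(1-f_s)/k_BT$.

We use the Keldysh equations in the self-consistent Born approximation
(SCBA)~\cite{Datta,Yanik}. The self-energy is local and depends only on $z$.
Each pair $c=(n,s)$ of Landau index and spin is then a one-dimensional
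\emph{channel}, with degeneracy $n_B=eB/2\pi\hbar$ and Green's function
\begin{equation}
G_c=\left[E_s-H_c+\frac{i\hbar}{2\tau_s(z)}\right]^{-1},\qquad
H_c=\frac{p_z^2}{2m}+\left(n+\tfrac12\right)\hbar\omega_c+U_s(z).
\label{G}
\end{equation}
The potential $U_s$ contains $V$, the molecular field and the real part of the
self-energy. Point scatterers require a cutoff, so we keep an arbitrary finite
number of Landau levels.

Let $N_c(z)$ be the local density of states of a channel and $\tilde f_c(z)$
its local occupation. Put $N_s=\sum_nN_{ns}$,
$N_s\tilde f_s=\sum_nN_{ns}\tilde f_{ns}$ and $\bar s=-s$. The SCBA equations
are
\begin{align}
\Sigma_s^{\rm in}&=2\pi\left[w_sN_s\tilde f_s
   +bC_{\bar s}N_{\bar s}\tilde f_{\bar s}\right],\qquad
\Sigma_s^{\rm out}=2\pi\left[w_sN_s(1-\tilde f_s)
   +bC_sN_{\bar s}(1-\tilde f_{\bar s})\right],\label{rates}\\
N_c\tilde f_c&=\frac{n_B}{2\pi}\int dy\,|G_c(z,y)|^2\,\Sigma_s^{\rm in}(y),
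\qquad
N_c=\frac{n_B}{2\pi}\int dy\,|G_c(z,y)|^2\frac{\hbar}{\tau_s(y)},
\label{keldysh}
\end{align}
with $\hbar/\tau_s=\Sigma_s^{\rm in}+\Sigma_s^{\rm out}$. We take the periodic
equilibrium functions $U_s$ and $\tau_s$ as given and assume nothing about
their size. A spin with no states at $E_s$ is omitted. For the remaining spins
$1/\tau_s$ is positive everywhere.

In linear response we write
\begin{equation}
\tilde f_c=f_s+D_s\phi_c(z),\qquad
\tau_s\Sigma_s^{\rm in}/\hbar=f_s+D_s\mu_s(z).
\end{equation}
For a unit driving force, $\mu_s+z$ and $\phi_c+z$ are periodic. Subtracting
$f_s$ times the second of Eqs.~(\ref{keldysh}) from the first gives
\begin{equation}
N_c\phi_c=\frac{n_B}{2\pi}\int dy\,|G_c(z,y)|^2
\frac{\hbar}{\tau_s(y)}\,\mu_s(y).
\label{integral}
\end{equation}
Both sides are already of first order, so the equilibrium $G_c$ may be used.
The particle current $I_c(z)$ per unit area and energy is $D_s$ times the same
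integral, with $|G_c|^2$ replaced by
$(\hbar/m)\,{\rm Im}(G_c^*\partial_zG_c)$.

To linearize Eq.~(\ref{rates}) we use detailed balance,
$f_\up(1-f_\dn)C_\up=f_\dn(1-f_\up)C_\dn\equiv k_BTX$. It implies
\[
C_{\bar s}f_{\bar s}+C_s(1-f_{\bar s})=X/D_s,\qquad
(1-f_s)C_{\bar s}+f_sC_s=X/D_{\bar s}.
\]
Define the scattering weights and flip probabilities
\begin{equation}
\Pi_c=\frac{D_sN_c}{\tau_s},\quad
\Gamma=\frac{2\pi}{\hbar}bXN_\up N_\dn,\quad
\Pi_s=\sum_n\Pi_{ns}=\frac{2\pi}{\hbar}D_sw_sN_s^2+\Gamma,\quad
q_s=\frac{\Gamma}{\Pi_s},\quad q=q_\up+q_\dn .
\end{equation}
In $\hbar D_s\mu_s/\tau_s=(1-f_s)\delta\Sigma_s^{\rm in}
-f_s\delta\Sigma_s^{\rm out}$ the variations of $N_\up$ and $N_\dn$ cancel,
and we are left with
\begin{equation}
\mu_s=(1-q_s)\phi_s+q_s\phi_{\bar s},\qquad
\phi_s=\sum_nN_{ns}\phi_{ns}/N_s .
\label{collision}
\end{equation}
Equations (\ref{integral}) and (\ref{collision}) sum all ladder diagrams.
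Without flips, Eq.~(\ref{collision}) only expresses local current
conservation. In that case Eqs.~(\ref{min}) to (\ref{bound}) below apply
equally to voltage probes and to the coherent potential
approximation~\cite{Zhuravlev}.

We now remove the nonlocality of Eq.~(\ref{integral}). The underlying idea,
that a kernel which factorizes on each side of the diagonal has a local
inverse, is classical~\cite{GK}. We drop the channel index for the moment.
Every solution of $G^{-1}\psi=0$ satisfies
\begin{equation}
\left[\frac{\hbar}{m}{\rm Im}(\psi^*\psi')\right]'=-\frac{|\psi|^2}{\tau}.
\label{flux}
\end{equation}
Its flux is strictly decreasing, so no Floquet multiplier has modulus one.
Hence there are Floquet solutions $\psi_\pm$ that decay as $z\to\pm\infty$. We
normalize the modulus of their Wronskian to $2m/\hbar$, so that
\begin{equation}
|G(z,y)|^2=\hbar^{-2}\,|\psi_-(\min(z,y))|^2\,|\psi_+(\max(z,y))|^2 .
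\label{factor}
\end{equation}
We define local velocities and free paths by
\begin{equation}
v_\pm(z)=\pm\frac{\hbar}{m}\,{\rm Im}\frac{\psi_\pm'}{\psi_\pm},\qquad
\ell_\pm=v_\pm\tau .
\label{v}
\end{equation}
They are periodic. They are also positive and finite, because
Eq.~(\ref{flux}) gives
\begin{equation}
j_+\equiv v_+|\psi_+|^2=\int_z^\infty\frac{|\psi_+|^2}{\tau}\,dy,\qquad
j_-\equiv v_-|\psi_-|^2=\int_{-\infty}^z\frac{|\psi_-|^2}{\tau}\,dy .
\end{equation}
Next we introduce the averages of $\mu$ to the right and to the left of $z$,
and a weight $Y$:
\begin{equation}
\mu_+=\frac1{j_+}\int_z^\infty\frac{|\psi_+|^2\mu}{\tau}\,dy,\qquad
\mu_-=\frac1{j_-}\int_{-\infty}^z\frac{|\psi_-|^2\mu}{\tau}\,dy,\qquad
Y=\frac{Dn_B}{2\pi\hbar}\,j_+j_- .
\end{equation}
Differentiation gives
\begin{equation}
\mp\ell_\pm\mu_\pm'=\mu-\mu_\pm,\qquad
\frac{Y'}{Y}=\frac1{\ell_-}-\frac1{\ell_+}.
\label{streams}
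\end{equation}
Inserting Eq.~(\ref{factor}) in the integrals for $N$, $N\phi$ and $I$ gives
\begin{equation}
\Pi=Y\left(\frac1{\ell_+}+\frac1{\ell_-}\right),\qquad
\Pi\phi=Y\left(\frac{\mu_-}{\ell_+}+\frac{\mu_+}{\ell_-}\right),\qquad
I=Y(\mu_--\mu_+).
\label{local}
\end{equation}
These have the form of Boltzmann equations for two opposite streams, although
no semiclassical approximation has been made. Tunneling and Bragg reflection
are contained in $v_\pm$ and $Y$. Differentiating $I$ we obtain
\begin{equation}
I'=\Pi(\mu-\phi),\qquad I'\pm\frac{I}{\ell_\pm}=\Pi(\mu-\mu_\pm).
\label{Iprime}
\end{equation}
For $I_s=\sum_nI_{ns}$, Eqs.~(\ref{collision}) and (\ref{Iprime}) imply
\begin{equation}
I_\up'=-I_\dn'=-\Gamma(\phi_\up-\phi_\dn),\qquad
\mu_\up-\mu_\dn=(1-q)(\phi_\up-\phi_\dn).
\label{spin}
\end{equation}
The total current $K(E)=\sum_cI_c$ is thus independent of $z$, and the
conductivity is $\sigma=e^2\int K\,dE$.

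For real periodic functions $a$ and $\tilde a$ let
\begin{equation}
Q_c[a,\tilde a]=\av{\frac{(a'+a/\ell_{+c})
(\tilde a'+\tilde a/\ell_{+c})}{\Pi_c}},\qquad Q_c[a]=Q_c[a,a].
\end{equation}
By Eqs.~(\ref{Iprime}) and (\ref{streams}),
$Q[a,I]=\av{a'(\mu-\mu_+)-a\mu_+'}$. Since $\mu_++z$ is periodic, an
integration by parts yields
\begin{equation}
Q_c[a,I_c]=\av{a}+\av{a'(\mu_s+z)} .
\label{identity}
\end{equation}
This identity holds for the current produced by any $\mu_s$ with $\mu_s+z$
periodic, self-consistent or not.

Call a set of periodic trial currents $a_c(z)$ admissible if $\sum_ca_c$ is
constant and if $a_\up=\sum_na_{n\up}$ satisfies $a_\up'=0$ wherever
$\Gamma=0$. On such sets define
\begin{equation}
{\cal R}[a,\tilde a]=\sum_cQ_c[a_c,\tilde a_c]
+\av{\frac{1-q}{\Gamma}\,a_\up'\tilde a_\up'},
\end{equation}
where the last integrand is taken as zero when $\Gamma=0$. Summing
Eq.~(\ref{identity}) over $c$ and using Eq.~(\ref{spin}) we find
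\begin{equation}
{\cal R}[a,I]=\sum_ca_c\qquad\text{for every admissible }a .
\label{weak}
\end{equation}

It remains to show that ${\cal R}$ is positive. This needs an argument,
because $q$ can exceed one when exchange scattering dominates. In one channel
put $x_\pm=a'\pm a/\ell_\pm$. Equations (\ref{streams}) and (\ref{local}) give
$(x_+^2-x_-^2)/\Pi=(a^2/Y)'$, whose average is zero. Also $a'$ lies between
$x_-$ and $x_+$. Therefore
\begin{equation}
Q[a]=\av{\frac{x_-^2}{\Pi}}=\av{\frac{x_+^2+x_-^2}{2\Pi}}
\ge\av{\frac{a'^2}{2\Pi}},
\label{half}
\end{equation}
and $Q[a]=0$ only for $a=0$. Now let
\begin{equation}
\zeta=\max\left\{1,\ \sup_z\,b\sqrt{\frac{C_\up C_\dn}{w_\up w_\dn}}\right\}.
\end{equation}
Thus $\zeta=1$ unless flips are stronger than spin-conserving scattering. The
product of the two odds $q_s/(1-q_s)$ is
$b^2C_\up C_\dn/w_\up w_\dn\le\zeta^2$. Raising one of them until the product
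equals $\zeta^2$ increases $q$. If their sum is then $t$, we have $t\ge2\zeta$
and
\[
q\le\frac{t+2\zeta^2}{t+1+\zeta^2}\le\frac{2\zeta}{1+\zeta},
\qquad\text{so that}\qquad
\frac{1-q}{q}\ge-\frac12\left(1-\frac1\zeta\right).
\]
By the Cauchy--Schwarz inequality,
$q\,a_\up'^2/\Gamma=\sum_sa_s'^2/\Pi_s\le\sum_ca_c'^2/\Pi_c$. Combining these
estimates with Eq.~(\ref{half}) we get
\begin{equation}
{\cal R}[a,a]\ge\frac1\zeta\sum_cQ_c[a_c]
\ge\frac1{2\zeta}\sum_c\av{\frac{a_c'^2}{\Pi_c}} .
\label{positive}
\end{equation}

Equation (\ref{weak}) gives ${\cal R}[I,I]=K$. For $\sum_ca_c=1$ it also gives
${\cal R}[a,a]=1/K+{\cal R}[a-I/K,a-I/K]$. We arrive at the main result,
\begin{equation}
\boxed{\ \frac1{K(E)}=\min_{\sum_ca_c=1}
\av{\sum_c\frac{(a_c+v_{+c}\tau_s\,a_c')^2}{D_sN_cv_{+c}^2\tau_s}
+\frac{1-q}{\Gamma}\,a_\up'^2},\qquad \sigma=e^2\!\int K\,dE\ }
\label{min}
\end{equation}
where the minimum is over admissible sets. By Eq.~(\ref{positive}) the
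minimizer exists and is unique. It is the fraction of the current carried by
each channel at $z$. Equation (\ref{min}) is a quantum version of Thomson's
principle of least dissipation. Its coefficients follow from the two solutions
$\psi_\pm$ on a single period.

\section{ANALYTICAL RESULTS AND DISCUSSIONS}

We begin with a single channel. This is the strong-field situation in which
only one Landau level has states at the Fermi energy, and in which the sharp
dips of Ref.~\cite{CXP} occur. The only admissible trial function is $a=1$.
Hence $\sigma=\int D_s\sigma_c\,dE$ with
\begin{equation}
\boxed{\ \frac1{\sigma_c}=\frac1L\int_0^L
\frac{dz}{e^2N_c(z)\,v_{+c}^2(z)\,\tau_s(z)}\ }
\label{series}
\end{equation}
By Eq.~(\ref{half}), $v_-$ gives the same value as $v_+$. The slices of the
superlattice therefore add like resistors in series, each obeying the Einstein
relation with the velocity (\ref{v}). This remains true for layers thinner
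than the wavelength, for tunnel barriers, and for energies inside a broadened
minigap.

Periodicity is not essential. Consider a finite stack $0<z<d$ between ideal
leads, such as the spin filter of Ref.~\cite{Egues}, and take $\psi_\pm$ to be
outgoing in the leads. The reservoirs fix $\mu_-(0)$ and $\mu_+(d)$. For
constant $I$, Eqs.~(\ref{streams}) and (\ref{Iprime}) give
$\mu_-'=-I/\Pi\ell_-^2$, while $\mu_-(d)-\mu_+(d)=I/Y(d)$. The Wronskian gives
$j_+j_-=1-|r_d|^2$ at $z=d$, where $r_d$ is the coherent reflection amplitude
from the right. The product of resistance and area at $T=0$ is thus
\begin{equation}
R_A=\frac{2\pi\hbar}{e^2n_B\,(1-|r_d|^2)}+\int_0^d\frac{dz}{e^2Nv_-^2\tau}.
\end{equation}
This solves the one-channel model of continuously distributed voltage probes
for an arbitrary potential. Without scattering it is Landauer's formula.

We turn to any number of channels, with spin flips. Let
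$I_c^0=D_s\sigma_c/e^2$ and $K_0=\sum_cI_c^0$, where $\sigma_c$ is given by
Eq.~(\ref{series}) with the full lifetime $\tau_s$. Define the periodic
functions
\begin{equation}
\chi_c(z)=\frac{\sigma_c}{e^2N_cv_{+c}}
+\int_0^z\left(1-\frac{\sigma_c}{e^2N_cv_{+c}^2\tau_s}\right)dy+{\rm const}.
\label{chi}
\end{equation}
An integration by parts shows that $Q_c[a,I_c^0]=\av a+\av{a'\chi_c}$. We put
$a=I_c$ here and $a=I_c^0$ in Eq.~(\ref{identity}). The symmetry of $Q_c$ then
gives
\begin{equation}
\av{I_c}-I_c^0=-\av{I_c'\chi_c}.
\label{recip}
\end{equation}
Since ${\cal R}[I^0,I^0]={\cal R}[I^0,I]=K_0$, Eq.~(\ref{positive}) gives
\[
K-K_0={\cal R}[I-I^0,I-I^0]\ge\frac{Z}{2\zeta},\qquad
Z=\sum_c\av{\frac{I_c'^2}{\Pi_c}} .
\]
Now sum Eq.~(\ref{recip}) over $c$. Because $\sum_cI_c'=0$, any common
periodic function $\bar\chi(z)$ may be subtracted from all the $\chi_c$. The
Cauchy--Schwarz inequality gives
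$(K-K_0)^2\le Z\sum_c\av{\Pi_c(\chi_c-\bar\chi)^2}$. Eliminating $Z$ we obtain
\begin{equation}
\boxed{\ 0\le K-K_0\le2\zeta\sum_c\av{\Pi_c\,(\chi_c-\bar\chi)^2}\ }
\label{bound}
\end{equation}
The function $\bar\chi$ and the constants in Eq.~(\ref{chi}) are at our
disposal. By Eq.~(\ref{recip}), the right side with $\bar\chi=0$ also bounds
the error in the mean current of each spin. If one channel dominates, we may
take $\bar\chi$ equal to its $\chi_c$. Only the small weights of the other
channels then remain, which controls their neglect in Eq.~(\ref{series}).

To reach the weak-scattering limit, multiply $w_s$ and $b$ by $\lambda\to0$ at
fixed molecular field, so that $1/\tau_s$ is of order $\lambda$. Take an
energy at which no channel is at a miniband edge and at least one is inside a
miniband.

For a channel inside a miniband, $\psi_+$ and $\psi_-$ tend to multiples of a
Bloch wave $u$ and of $u^*$. Normalize $\av{|u|^2}=1$ and let $v_g$ be the
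group velocity. Up to relative corrections $O(\lambda)$,
\[
v_\pm=v_g/|u|^2,\qquad j_+j_-=1,\qquad N_cv_{+c}=n_B/\pi\hbar .
\]
Since $\sigma_c=O(1/\lambda)$, the first term of Eq.~(\ref{chi}) is a constant
plus $O(1)$. The integral in Eq.~(\ref{chi}) never exceeds $L$ in magnitude.
Thus $\chi_c=O(1)$ for a suitable constant, while $\Pi_c=O(\lambda)$.

For a channel in a gap, $j_\pm$ and $N_c$ are of order $\lambda$. Then
$\sigma_c$ and $\Pi_c$ are $O(\lambda^2)$, and again $\chi_c=O(1)$.

The bound (\ref{bound}) is therefore $O(\lambda)$, whereas $K_0$ is of order
$1/\lambda$. The sum of the series formulas has a relative error
$O(\lambda^2)$, so it also contains the first correction to Boltzmann theory.
The leading term is
\begin{equation}
\sigma_c\simeq\frac{e^2n_B}{\pi\hbar}\,v_g\bar\tau_c,\qquad
\frac1{\bar\tau_c}=\frac{2\pi}{\hbar}
\av{|u|^2\left(w_sN_s+\frac{bX}{D_s}N_{\bar s}\right)} .
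\label{boltz}
\end{equation}
Replacing $\bar\tau_c$ by a constant gives Eq.~(12) of Ref.~\cite{CXP}.

Next we ask whether the negative MC survives broadening. As in
Ref.~\cite{CXP}, let $\tau$ be a single constant and let $U_s$ be the band
offset plus the molecular field. We allow any value of $\tau$, and spin flips
with $\zeta=1$. Then $q\le1$ and ${\cal R}\ge\sum_cQ_c$. Let $I_c^1$ be the
currents produced by $\mu_s=-z$, and put $K_1=\sum_c\av{I_c^1}$. Equation
(\ref{identity}) gives $Q_c[a,I_c^1]=\av a$, whence
$K=\sum_cQ_c[I_c,I_c^1]\le\sqrt{KK_1}$. Thus $K\le K_1$. From
Eqs.~(\ref{factor}) and (\ref{local}), and $[z,G]=i\hbar G(p_z/m)G$,
\begin{equation}
\av{I_c^1}=\frac{D_sn_B\hbar}{4\pi\tau^2}\av{\int dy\,(z-y)^2|G_c(z,y)|^2}
=\pi\hbar D_sn_B\sum_{ij}\int\frac{dk}{2\pi}\,
|v_{ij}|^2A(\epsilon_i)A(\epsilon_j).
\label{bubble}
\end{equation}
Here $\epsilon_i(k)$ are the miniband energies of $H_c$ measured from $E_s$,
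$v_{ij}$ are the matrix elements of $p_z/m$, and
$A(\epsilon)=\gamma/[\pi(\epsilon^2+\gamma^2)]$ with $\gamma=\hbar/2\tau$.
Equation (\ref{bubble}) is the Kubo--Greenwood formula without vertex
corrections.

The function $h=A^{-1/2}$ is strictly convex, so between $\epsilon_i$ and
$\epsilon_j$ it lies below its chord. Integrating the inverse fourth power of
the chord gives
\begin{equation}
\frac1{\epsilon_j-\epsilon_i}\int_{\epsilon_i}^{\epsilon_j}A^2\,d\epsilon
\ \ge\ \frac{h_i^2+h_ih_j+h_j^2}{3h_i^3h_j^3}
\ \ge\ A(\epsilon_i)A(\epsilon_j),
\label{convex}
\end{equation}
with equality only for $\epsilon_i=\epsilon_j$. We combine this with the
$f$-sum rule
\begin{equation}
\sum_{ij}\int dk\,|v_{ij}|^2\,
\frac{F(\epsilon_i)-F(\epsilon_j)}{\epsilon_j-\epsilon_i}
=\frac1m\sum_i\int dk\,F(\epsilon_i),
\label{fsum}
\end{equation}
in which the quotient means $-dF/d\epsilon$ at equal energies. This rule
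states that the Brillouin-zone integral of $\partial_k^2\sum_i\Phi(\epsilon_i)$
vanishes, where $d\Phi/d\epsilon=F$. We choose
\begin{equation}
F(\epsilon)=\frac{\pi\hbar}{\tau}\int_\epsilon^\infty A^2(x)\,dx
=\frac1\pi\left[{\rm arccot}\frac{\epsilon}{\gamma}
-\frac{\gamma\epsilon}{\epsilon^2+\gamma^2}\right],\qquad
n_e=n_B\int dE\sum_cD_s\sum_i\int\frac{dk}{2\pi}F(\epsilon_i).
\label{ne}
\end{equation}

The quantity $n_e$ is the electron density appropriate to the SCBA. For
elastic scattering the number of states below $E$ is
$-\pi^{-1}{\rm Im\,Tr}[\ln(-G^{-1})+\Sigma G/2]$, where $\Sigma$ is the
retarded self-energy. Indeed, the terms containing $d\Sigma/dE$ cancel in the
derivative of this expression, which leaves $-\pi^{-1}{\rm Im\,Tr}\,G$. If
$\tau$ is uniform at $E$, the two terms in the trace are the two terms of $F$.
We take Eq.~(\ref{ne}) as the definition of the density in the constant-$\tau$
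model. The squared Lorentzian is familiar from the thermodynamics of
resonances~\cite{Weinhold}.

Equations (\ref{bubble}) to (\ref{ne}) give
\begin{equation}
\sigma\le\sigma_0=n_ee^2\tau/m
\label{drude}
\end{equation}
at every field, temperature and broadening. For vanishing broadening this is
the usual sum-rule bound on the Drude weight. Equality requires $v_{ij}=0$
whenever $\epsilon_i\ne\epsilon_j$. Then $p_z$ commutes with $H_c$, so both
potentials $U_s$ are flat. Conversely, for flat potentials $\mu_s=-z$ solves
the transport equations and equality holds.

It follows that a spin superlattice with zero band offset has
$\sigma(B)<\sigma(0)=\sigma_0$ for every $B>0$, at fixed $n_e$ and $\tau$.
Without flips, Eq.~(\ref{drude}) applies to each spin separately. For the
negative offset of Ref.~\cite{CXP}, the spin-up mobility then has its absolute
maximum $e\tau/m$ exactly at the field where the exchange shift cancels the
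offset. Broadening neither moves nor removes this maximum.

We now consider the dips. For a single spin-down channel we have
$1/\tau=2\pi w_\dn N/\hbar$, and the density of states drops out of
Eq.~(\ref{series}). At $T=0$,
\begin{equation}
\frac1\sigma=\frac{2\pi}{e^2\hbar}\av{\frac{w_\dn(z)}{v_+^2(z)}} .
\label{ql}
\end{equation}
This is the line shape for any ratio of the broadening to the miniband width
and to the minigap.

Equation (\ref{ql}) can be evaluated together with the self-energy for a
narrow first minigap $E_g$ in the quantum limit. We take $w_\dn$ uniform, put
$k_0=\pi/L$, $v_0=\hbar k_0/m$ and $\theta=2k_0z$, and work to leading order
in $E_g$ and $\hbar/\tau$ relative to $\hbar v_0k_0$. The product
$E_g\tau/\hbar$ is arbitrary. Only the harmonic $E_g\cos\theta$ of the
potential matters, and
\[
\psi_+(z)\propto e^{i\kappa z}\left(e^{ik_0z}+re^{-ik_0z}\right),\qquad
\psi_-(z)=\psi_+(-z),\qquad |r|<1 .
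\]
Let $\sigma_b$ and $\gamma_b=\hbar/2\tau_b=w_\dn n_B/\hbar v_0$ refer to the
unmodulated material. The self-energy is
\[
\Sigma=w_\dn n_BG(z,z)=-i\gamma_b\,\frac{1+r^2+2r\cos\theta}{1-r^2}
\equiv\Sigma_0+2\Sigma_1\cos\theta .
\]
Let $\varepsilon$ be the Fermi energy measured from the center of the gap.
Eliminating $\kappa$ from the equations for the two waves gives
$2(\varepsilon-\Sigma_0)=(E_g/2+\Sigma_1)(r+1/r)$. The local velocity is
$v_+=v_0(1-|r|^2)/|1+re^{-i\theta}|^2$. Hence
\begin{equation}
\frac{\sigma}{\sigma_b}=\frac{(1-|r|^2)^2}{1+4|r|^2+|r|^4},\qquad
\varepsilon=(1+r^2)\left[\frac{E_g}{4r}-\frac{3i\gamma_b}{2(1-r^2)}\right].
\end{equation}
At $\varepsilon=0$ a root with $|r|<1$ must satisfy
$E_g(1-r^2)=6i\gamma_br$. It exists only for $\eta=E_g/3\gamma_b<1$, and is
then $r=-i|r|$ with $2|r|/(1+|r|^2)=\eta$. At the center of the dip we find
\begin{equation}
\frac{\sigma}{\sigma_b}=\frac{1-\eta^2}{1+\eta^2/2},\qquad
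\eta=\frac{2E_g\tau_b}{3\hbar}<1 .
\label{dip}
\end{equation}
For $\eta\ge1$ the density of states at the center vanishes, and so does
$\sigma$. The semiclassical theory gives $\sigma=0$ there for every $E_g>0$.
According to Eq.~(\ref{dip}), a complete dip requires $E_g\ge3\hbar/2\tau_b$.

The denominator of Eq.~(\ref{dip}) is the vertex correction. To see this, note
that at $\varepsilon=0$ we have $j_+j_-=1-\eta^2$ and
$\av{1/\ell_\pm}=1/v_0\tau_b$. For $\mu=-z$, Eq.~(\ref{streams}) then gives
$\mu_--\mu_+=2v_0\tau_b$ and a conductivity $\sigma_b(1-\eta^2)$. The formula
without vertex corrections is thus too large by up to $50\%$, even for
arbitrarily weak point scatterers. The self-consistency equation for $r$ is of
the type known from impure excitonic insulators~\cite{Zittartz}.

Finally we consider the magnetization fluctuations. In Ref.~\cite{CXP} they
were expected to raise the resistance and to lower the low-field polarization
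$P=(\sigma_\dn-\sigma_\up)/(\sigma_\dn+\sigma_\up)$. For weak scattering the
first expectation is correct, since every fluctuation term in
Eq.~(\ref{boltz}) is nonnegative.

The second is not true in general. Take a period short compared with the Fermi
wavelength, spin-independent $w_\up=w_\dn=w$, negligible Landau quantization,
and $k_BT\ll E_F,\ \alpha\av{n_M}$. Equation (\ref{boltz}) then reduces to the
spin-disorder rates of a bulk magnetic semiconductor~\cite{Haas}. Write the
Fermi wave numbers as $k_{\dn,\up}=k_F(1\pm\delta)$ and put $C=2S(S+1)/3$. To
first order in the field,
\begin{equation}
\sigma_s\propto\frac{k_s^3}{\av wk_s+\av bCk_{\bar s}},\qquad
P=2\delta\left[1+\frac{\av bC}{\av w+\av bC}\right].
\end{equation}
Without fluctuations $P=2\delta$. Since $w\ge bC/2$, they raise $P$ by a
factor of up to $5/3$. The reason is that a minority electron has more final
states to flip into than a majority electron.

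\section{CONCLUSIONS}

We have reduced the SCBA transport equations of a DMS superlattice, with
magnetization fluctuations and inelastic spin flips, to a local minimum
principle. For one spin-resolved Landau level the resistivity is a single
integral over the period. For several levels the corresponding conductivities
add to a lower bound, whose error is bounded explicitly and is of second order
for weak scattering. For a constant lifetime and zero offset the MC is
negative at any broadening. The dip at a narrow minigap is complete only above
a threshold in $E_g\tau_b/\hbar$, and thermal spin fluctuations can increase
the polarization of the current.

The word exact refers throughout to the SCBA with short-range scatterers and
Mn spins in equilibrium. Localization, Kondo correlations and
electron-electron interactions lie outside this model. Localization in
particular will modify the bottom of a nearly complete dip. The equilibrium
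self-energy is an input to Eqs.~(\ref{min}), (\ref{series}) and (\ref{bound}),
and we have found it analytically only for weak scattering and for a narrow
gap. With a nonzero band offset, Eq.~(\ref{drude}) bounds the conductivity but
does not fix the sign of its initial field dependence. The derivation uses
only the layered geometry and the locality of the scattering, so it also
applies to nonmagnetic superlattices and to collinear magnetic multilayers in
the effective-mass approximation.

\end{document}
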